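\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\chio}{\chi_o}
\newcommand{\chia}{\chi_a}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dom}{dom}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\title{On Oriented and Acyclic Colourings of Minor Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graphs of Euler genus $g$ have oriented chromatic number $O(g\log g)$, by a theorem of Clow, and acyclic chromatic number $O(g^{4/7})$, by a theorem of Alon, Mohar, and Sanders.
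We extend both theorems, up to polylogarithmic factors, to all proper minor closed families.
In particular, the largest acyclic chromatic number of a $K_t$-minor-free graph is $t^{8/7+o(1)}$, where the previous upper bound was $O(t^2)$.
We also settle Clow's conjecture that the oriented chromatic number $K$ of a minor closed family is nearly attained by an oriented clique.
This fails for $K_t$-minor-free graphs. However, we prove that $K$ is always attained, up to a polylogarithmic factor, by a member of the family with at most $\binom{K}{2}$ edges.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph} is obtained from a finite simple graph by giving each edge a direction.
Its \emph{oriented chromatic number} $\chio$ is the least order of an oriented graph to which it has a homomorphism.
For a simple graph, $\chio$ is the maximum over all orientations.
A graph $G$ with $\chio(G)=|V(G)|$ is an \emph{oriented clique}.
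The \emph{acyclic chromatic number} $\chia(G)$ is the least number of colours in a proper colouring of $G$ with no $2$-coloured cycle.
For a family $\G$ we write $\chio(\G)$ and $\chia(\G)$ for the largest values taken on $\G$, and $\omega_o(\G)$ for the largest order of an oriented clique in $\G$.

The two colouring problems have developed together.
Shortly after Courcelle \cite{Cou} introduced oriented colouring, Raspaud and Sopena \cite{RS} proved that $\chio\le\chia2^{\chia-1}$.
With Borodin's acyclic $5$-colour theorem \cite{Bor}, this bounds $\chio$ by $80$ on planar graphs.
For Euler genus $g$, Alon, Mohar, and Sanders \cite{AMS} placed the largest acyclic chromatic number between $\Omega(g^{4/7}/\log^{1/7}g)$ and $O(g^{4/7})$.
The resulting exponential bound on $\chio$ was improved by Aravind and Subramanian \cite{AS} and made polynomial by Bradshaw, Clow, and Xu \cite{BCX}.
Clow \cite{Clow} then placed the largest oriented chromatic number between $\Omega(g/\log g)$ and $O(g\log g)$.

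Clow's lower bound is an oriented clique, and he asked whether this reflects a general fact about minor closed families.
He conjectured that $\chio(\G)\le\omega_o(\G)^{1+o(1)}$ for all such families, the $o(1)$ tending to zero as $\omega_o(\G)$ grows.

Far less has been known beyond surfaces.
Let $\M_t$ be the family of graphs with no $K_t$ minor.
A bound $\chia(\M_t)=O(t^2\log^2t)$ is implicit in work of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}.
Van den Heuvel, Ossona de Mendez, Quiroz, Rabinovich, and Siebertz \cite{HOQRS} improved it to $O(t^2)$, and we know of no subquadratic bound.
General bounds on homomorphism targets, such as those of Gu\'spiel and Gutowski \cite{GG}, are in turn stated in terms of density and $\chia$.

We show that the two theorems on surfaces need only closure under minors and the edge count given by Euler's formula.
Call a family \emph{$(s,m)$-sparse} if each of its members with $n$ vertices has at most $sn+m$ edges.
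Graphs of Euler genus at most $g$ are $(3,3g)$-sparse, and every proper minor closed family is $(s,0)$-sparse for some $s$.
Logarithms are natural unless a base is shown, and $C$ denotes an absolute constant, which we do not try to optimise.

\begin{theorem}\label{thm:main}
For all integers $s,m\ge3$, every $(s,m)$-sparse minor closed family $\G$ satisfies
\[
\chio(\G)\le(2^s+m)(s\log m)^C
\qquad\text{and}\qquad
\chia(\G)\le(s^2+m)^{4/7}\log^C(s+m).
\]
For all $s$ and $m$, each bound is best possible up to a factor polylogarithmic in its value.
\end{theorem}

For an excluded complete minor we obtain the following.

\begin{theorem}\label{thm:Kt}
As $t\to\infty$,
\[
\Omega\Big(\frac{t^{8/7}}{\log^{1/7}t}\Big)\le\chia(\M_t)\le t^{8/7}\log^Ct.
\]
Moreover $\omega_o(\M_t)=2^{t+O(\log t)}$ and $\chio(\M_t)=2^{(\alpha+o(1))t\sqrt{\log t}}$, where $\alpha=0.319\ldots$ is Thomason's constant.
\end{theorem}

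Thus the acyclic version of Hadwiger's problem has exponent exactly $8/7$, and graphs on surfaces are nearly extremal for it.
The second half of Theorem~\ref{thm:Kt} disproves Clow's conjecture.
Nevertheless, the oriented chromatic number of a minor closed family always has a small witness.
An oriented clique of order $K$ has at most $\binom K2$ edges, and this is the feature that survives.

\begin{theorem}\label{thm:witness}
Let $\G$ be a proper minor closed family with $\chio(\G)=K\ge3$.
Then some $H\in\G$ has at most $\binom K2$ edges and $\chio(H)\ge K/\log^CK$.
\end{theorem}

Section~2 collects standard tools, and Section~3 gives the lower bounds and disproves the conjecture.
The oriented upper bounds are proved in Section~4.
The acyclic upper bound occupies Sections~5, 6, and~7, which do not depend on Section~4.
Some open problems close the paper.

\section{Preliminaries}

We write $e(G)=|E(G)|$. A \emph{$2$-dipath} is a directed path with two edges.
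Its ends get different colours in every oriented colouring, and an oriented graph is an oriented clique exactly when any two vertices are joined by an arc or a $2$-dipath.

The \emph{density} of $G$ is the maximum of $e(H)/|V(H)|$ over its nonempty subgraphs $H$.
For an integer $d$, a graph has density at most $d$ if and only if it has an orientation with out-degrees at most $d$ \cite{Hak}.
Let $\nabla(G)$ be the largest density of a minor of $G$.
Thomason \cite{Tho} proved that the supremum of $\nabla$ on $\M_t$ is $(\alpha+o(1))t\sqrt{\log t}$.
In an $(s,m)$-sparse minor closed family,
\begin{equation}\label{eq:nabla}
\nabla(G)\le\max_n\,\min\{n,\,s+m/n\}\le s+\sqrt m .
\end{equation}

A \emph{separator} of an $n$-vertex graph is a set $Y$ such that the other vertices split into two sets of size at most $2n/3$ with no edge between them.
We use the shallow minor separator theorem of Plotkin, Rao, and Smith, together with the fact that a $K_t$ minor of depth $r$ needs only $O(t^2r)$ vertices.

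\begin{lemma}[\cite{PRS}]\label{lem:PRS}
For positive integers $t,\ell$, every graph on $n\ge2$ vertices has a subgraph on $O(t^2\ell\log n)$ vertices containing a $K_t$ minor, or a separator of size $O(n/\ell+t^2\ell\log n)$.
In particular, graphs in $\M_t$ have separators of size $O(t\sqrt{n\log n})$.
\end{lemma}

The next lemma is the usual recursion of Lipton and Tarjan \cite{LT}.

\begin{lemma}\label{lem:LT}
Let $0<\epsilon\le1/2$. From any $n$-vertex graph in $\M_t$ one can delete at most $\epsilon n$ vertices so that all components have order $(t/\epsilon)^{O(1)}$.
\end{lemma}

\begin{proof}
While a component has order $n'>r$, delete a separator of it and charge $O(t/n'^{1/3})$ to each of its vertices.
The orders at which a vertex is charged decrease geometrically, so its total charge is $O(t/r^{1/3})$.
Take $r$ to be a large multiple of $(t/\epsilon)^3$.
\end{proof}

Two vertex sets \emph{touch} if they meet or are joined by an edge.
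Bounds of the following kind are known, see \cite{HQ}. We include the sampling proof.

\begin{lemma}\label{lem:touch}
Let $\nabla(G)\le d$ with $d\ge1$.
Suppose that the sets $B_z$, $z\in Z$, induce connected subgraphs of radius at most $r$, and that each vertex lies in at most $c$ of them.
Then the graph on $Z$ formed by the touching pairs has density at most $9(r+1)cd$.
\end{lemma}

\begin{proof}
The hypothesis passes to subfamilies, so it is enough to bound the number $e$ of touching pairs.
Order $Z$ and fix a centre of each set.
Discard the at most $c|Z|$ pairs $z<z'$ for which $B_z$ contains the centre of $B_{z'}$.
For every other touching pair there are paths in $B_z$ and in $B_{z'}\setminus B_z$, each of length at most $r$, which start at the two centres and end at adjacent vertices.

Select each index independently with probability $p=1/(4(r+1)c)$.
Give each vertex to the first selected set containing it, and keep in each selected set only the component of its centre, if the centre remains.
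This defines a minor.
It has the edge $zz'$ if $z,z'$ are selected and no other selected set meets the two paths, which has probability at least $p^2/2$.
Hence $p^2(e-c|Z|)/2\le dp|Z|$, and the bound follows.
\end{proof}

\section{Oriented Cliques and Lower Bounds}

We begin with the counting argument of Kostochka, Sopena, and Zhu \cite{KSZ}.

\begin{lemma}\label{lem:count}
If a simple graph $G$ has $n$ vertices and $\chio(G)\le j$, then $e(G)\le n\log_2j+j^2/2$.
\end{lemma}

\begin{proof}
Each of the $2^{e(G)}$ orientations is determined by a tournament on $\{1,\dots,j\}$ and a map from $V(G)$ to this set.
\end{proof}

Applying this to many disjoint copies of a graph of density $d$ shows that any minor closed family containing all these disjoint unions has $\chio\ge2^d$.
Thomason's theorem therefore gives
\[
\chio(\M_t)\ge2^{(\alpha+o(1))t\sqrt{\log t}}.
\]
Together with the next lemma, this disproves Clow's conjecture.
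The subcube argument in its proof goes back to Katona and Szemer\'edi \cite{KS}.

\begin{lemma}\label{lem:omega}
For $t\ge3$ we have $2^{t-2}\le\omega_o(\M_t)\le2^tt^{O(1)}$.
\end{lemma}

\begin{proof}
Join a tournament on $t-2$ vertices to $2^{t-2}$ independent vertices, using each pattern of directions once.
This is an oriented clique of treewidth $t-2$, which gives the lower bound.

Now let $G\in\M_t$ be an oriented clique of order $n$, and let $d=t^{O(1)}$ bound $\nabla$ on $\M_t$.
By Lemma~\ref{lem:LT} there is a set $Y$ with $|Y|\le n/(4d)$ such that the components of $G-Y$ have order $t^{O(1)}$.
Consider in turn the vertices outside $Y$ with at least $t-1$ neighbours in $Y$.
Each can be contracted into a neighbour so as to create a new edge in $Y$, since otherwise we have found a $K_t$ minor.
There are thus at most $d|Y|\le n/4$ of them.

It follows that we can pick $n/t^{O(1)}$ vertices in distinct components of $G-Y$, each with at most $t-2$ neighbours in $Y$.
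The directions of the arcs between such a vertex and $Y$ define a subcube of $\{-1,1\}^Y$ of codimension at most $t-2$.
Any two picked vertices are joined by a $2$-dipath through $Y$, so their subcubes are disjoint.
Hence at most $2^{t-2}$ vertices were picked.
\end{proof}

The other lower bounds come from known examples.
Graphs of treewidth at most $s$ are $(s,0)$-sparse and, as above, include oriented cliques of order more than $2^s$.
Graphs of Euler genus at most $m/3$ are $(3,m)$-sparse, and have $\chio=\Omega(m/\log m)$ and $\chia=\Omega(m^{4/7}/\log^{1/7}m)$ by \cite{Clow,AMS}.
By \eqref{eq:nabla}, graphs of Euler genus at most $(s-3)^2/3$ are $(s,0)$-sparse, and they have $\chia=\Omega(s^{8/7}/\log^{1/7}s)$.
This proves the last sentence of Theorem~\ref{thm:main}.
Graphs of Euler genus less than $(t-3)(t-4)/6$ lie in $\M_t$, which gives the lower bound on $\chia(\M_t)$.

The number of edges in Theorem~\ref{thm:witness} is also optimal up to a polylogarithmic factor.
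The family of graphs whose components have at most $n$ vertices has $K\ge2^{(n-1)/2}$.
Wood \cite{Wood} proved that $\chio(H)\le2\Delta(H)\sqrt{|V(H)|-1}$ for graphs $H$ with an edge, where $\Delta(H)$ is the maximum degree.
So a member of this family with $e\ge1$ edges has $\chio=O(\sqrt e\log K)$.

\section{Extending Oriented Homomorphisms}

In this section $\G$ is an $(s,m)$-sparse minor closed family with $s,m\ge3$, and $\Lambda=s\log m$.
The following statement contains the oriented half of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:core}
Every orientation $G$ of a graph in $\G$ has a subgraph $H$ with $m\Lambda^{O(1)}$ vertices and edges such that
$\chio(G)\le\chio(H)+2^s\Lambda^{O(1)}$.
\end{theorem}

The proof in \cite{Clow} colours a small core and then adds one vertex at a time.
We add small sets at a time, in the spirit of the islands of Dvo\v{r}\'ak and Norin \cite{DN}.
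This makes the exponent $s$ rather than the degeneracy.

\begin{lemma}\label{lem:shatter}
There is an integer $r=\Lambda^{O(1)}$ such that every $n$-vertex graph in $\G$ has a set of at most $n/(8s)+mr$ vertices whose deletion leaves components of order at most $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:nabla} and Lemma~\ref{lem:LT}, we can delete at most $n/(16s)$ vertices to leave components of order at most $n_1=(sm)^{O(1)}$.
Put $t=2s+2$, $\ell=\lceil bs\log n_1\rceil$, and $r=\lceil bt^2\ell^2\log n_1\rceil$ for a large constant $b$.
Delete a maximal collection of disjoint subgraphs which have order at most $r$ and contain a $K_t$ minor.
As $e(K_t)\ge st+1$, sparsity implies that there are at most $m$ of them.

By Lemma~\ref{lem:PRS}, every remaining connected subgraph of order $n'>r$ has a separator of size $O(n'/\ell)$.
Split such components repeatedly.
Each vertex takes part in $O(\log n_1)$ splits, so this deletes $O(n\log(n_1)/\ell)\le n/(16s)$ further vertices.
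\end{proof}

Fix this $r$, and let $q\ge r$ be an integer with $q=\Lambda^{O(1)}$.
A \emph{task} for an oriented graph $T$ is an oriented graph $Q$ on a disjoint union $X\cup R$, where $|X|\le r$, $R\subseteq V(T)$, $|R|\le q$, and
\[
e(Q[X'\cup R])\le(s+1)|X'|\quad\text{for all }X'\subseteq X.
\]
A \emph{solution} is an injective homomorphism from $Q$ to $T$ which fixes each vertex of $R$.
The next lemma replaces the full graphs of \cite{BCX,Clow}. It is an extension statement of the kind studied by Spencer \cite{Spe}.

\begin{lemma}\label{lem:target}
Every oriented graph $T_0$ of order $m\Lambda^{O(1)}$ is contained in an oriented graph $T$, with $2^s\Lambda^{O(1)}$ additional vertices, in which every task has a solution.
\end{lemma}

\begin{proof}
Add $b$ groups of vertices, each made of $r$ cells of size $c=2^{s+1}r$.
Independently orient at random every pair containing a new vertex.
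Fix a task and a group disjoint from $R$.
Let $Y$ count the solutions which send the $i$th vertex of $X$ into the $i$th cell of this group, for each $i$.
Two such maps that agree exactly on $X'$ share $e(Q[X'\cup R])$ conditions. Therefore
\[
\frac{\mathbb E Y^2}{(\mathbb EY)^2}\le\sum_{X'\subseteq X}\Big(\frac{2^{s+1}}c\Big)^{|X'|}\le\Big(1+\frac1r\Big)^r<3,
\]
and $\Pr[Y>0]\ge1/3$.
The groups disjoint from $R$ give independent trials, so the task has no solution with probability at most $(2/3)^{b-q}$.
There are at most $(r+1)3^{2q^2}(|V(T)|+1)^q$ tasks, and $\log|V(T)|=O(\Lambda+\log b)$.
A union bound succeeds with $b=\Lambda^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Put $p=(s+1)r$.
For $W\subseteq V(G)$, let $F(W)$ be the graph on $W$ in which two vertices are adjacent if they are the ends of a $2$-dipath with middle vertex outside $W$.
Start with $W=V(G)$. While $|W|\ge16smr$, we remove from $W$ a nonempty set $X$ of at most $r$ vertices such that
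\begin{enumerate}
\item[(a)] for each $X'\subseteq X$, at most $(s+1)|X'|$ edges lie inside $X'$ or join $X'$ to $W\setminus X$, and
\item[(b)] each vertex of $X$ has degree at most $64ps^2$ in $F(W)$.
\end{enumerate}

To find $X$, let $n=|W|$.
By (a), each vertex removed earlier has at most $p$ neighbours in $W$.
Contract it into a uniformly random one of these, if there is one.
Each edge of $F(W)$ appears in the resulting minor with probability at least $1/p$, so
\begin{equation}\label{eq:F}
e(F(W))\le p(sn+m).
\end{equation}
When $n\ge16smr$ this is at most $2psn$, so at most $n/(16s)$ vertices violate (b).
Delete these, and the set given by Lemma~\ref{lem:shatter}, from $G[W]$.
The number $n'$ of vertices left is at least $n-n/(4s)$. Hence
\[
(s+1)n'\ge(s+1/2)n\ge e(G[W]).
\]
So the vertex set $X$ of some remaining component is incident with at most $(s+1)|X|$ edges of $G[W]$.
Replace $X$ by a minimal nonempty subset with this property.
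For nonempty $X'\subseteq X$, at least $(s+1)|X\setminus X'|$ of the edges incident with $X$ are incident with $X\setminus X'$. Subtracting gives (a).

When the process stops, let $H$ consist of $G[W]$ and one $2$-dipath for each edge of $F(W)$.
By \eqref{eq:F}, $H$ has $m\Lambda^{O(1)}$ vertices and edges.
Let $H$ map to $T_0$, where $|V(T_0)|=\chio(H)$, and apply Lemma~\ref{lem:target} with $q=p+64ps^2r$.
We have a homomorphism from $G[W]$ to $T$ which properly colours $F(W)$.
We restore the removed sets in reverse order and maintain this property.

Suppose that it holds for $W\setminus X$.
Let $R$ be the set of colours on the vertices of $W\setminus X$ with a neighbour in $X$, in $G$ or in $F(W)$.
Form $Q$ from $G[X]$ and $R$ by adding the arcs between $X$ and $W\setminus X$, with each coloured end replaced by its colour.
No opposite arcs arise, because $F(W\setminus X)$ is properly coloured.
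By (a), $Q$ is a task.
A solution extends the homomorphism to $G[W]$.
The extension properly colours $F(W)$, because the solution is injective and $F(W)-X\subseteq F(W\setminus X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Now let $\G$ be any proper minor closed family. By Theorem~\ref{thm:core}, $K$ is finite, and we may assume that it is large.
For a large constant $a$, put
\[
s=\Big\lfloor\log_2\frac K{\log^aK}\Big\rfloor,\quad
m=\Big\lfloor\frac{K^2}{\log^aK}\Big\rfloor,\quad
t=\Big\lceil\frac K{\log^3K}\Big\rceil,\quad
n_0=\Big\lceil\frac{K^2}{\log^2K}\Big\rceil.
\]
If $\G$ is $(s,m)$-sparse, Theorem~\ref{thm:core} gives a graph $H$ with $o(K^2)$ edges and $\chio(H)\ge K-o(K)$.
If $K_t\in\G$, take $H=K_t$. Assume that neither case holds.

We claim that some $H\in\G$ has order $n\le3n_0$ and at least $\max\{m,(s-1)n\}$ edges.
This is clear if a graph of order at most $3n_0$ violates $(s,m)$-sparsity.
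Otherwise, choose $H\in\G$ of least order $n\ge n_0$ with
\[
e(H)\ge sn-n_0^{1/3}n^{2/3}.
\]
Then $e(H)\ge(s-1)n\ge m$. Suppose that $n>3n_0$.
Lemma~\ref{lem:PRS} gives a separator $Y$ with $s|Y|=O(st\sqrt{n\log n})\le n_0^{1/3}n^{2/3}/5$.
So $H$ is the union of two subgraphs whose orders $n_1,n_2$ lie in $[n/3,n)$ and sum to $n+|Y|$.
By concavity $n_1^{2/3}+n_2^{2/3}\ge\frac65n^{2/3}$, and minimality gives
\[
e(H)<s(n+|Y|)-\tfrac65n_0^{1/3}n^{2/3}\le sn-n_0^{1/3}n^{2/3}.
\]
This contradiction proves the claim.

Delete edges until $e=e(H)=\max\{m,(s-1)n\}$, which is $o(K^2)$.
Let $j=\chio(H)$.
By Lemma~\ref{lem:count}, either $j>2^{s-2}$ or $j^2/2\ge e-(s-2)n\ge e/(s-1)\ge m/s$.
In both cases $j\ge K/\log^{O(1)}K$.
\end{proof}

\section{Blocking Short Walks in Small Graphs}

The remainder of the paper proves the following theorem.

\begin{theorem}\label{thm:acyclic}
If $\nabla(G)\le d$ and $d\ge3$, then $\chia(G)\le d^{8/7}\log^Cd$.
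\end{theorem}

From now on $d$ is a large integer and $G$ is a simple graph with $\nabla(G)\le d$. Put
\[
k=d^{8/7}\quad\text{and}\quad\Delta=d^{6/7},\qquad\text{so that}\quad k\Delta=d^2\quad\text{and}\quad\Delta^4=k^3.
\]
We write $x\lesssim y$ if $x\le y\log^{O(1)}d$, and $x\approx y$ if $x\lesssim y\lesssim x$.

Alon, McDiarmid, and Reed \cite{AMR} acyclically colour graphs of maximum degree $\Delta$ with $O(k)$ colours.
They require certain special pairs to get different colours, and they handle short paths and the remaining $4$-cycles with the local lemma.
We will choose special pairs so that what remains is no more numerous than in a graph of maximum degree $\Delta$, even though $G$ may have much larger minimum degree.

A \emph{system} is a pair $(S,\F)$, where $S$ is a loopless digraph on $V(G)$, and $\F$ is a set of subgraphs of $G$, each a $4$-cycle or a path on five or six vertices.
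It has \emph{load} at most $\kappa$ if $S$ has out-degrees at most $\kappa$ and, for $j=4,5,6$, each vertex lies in at most $\kappa^{j-2}$ members of $\F$ of order $j$.

A \emph{segment} is a walk $(v_0,\dots,v_6)$ of one of two kinds.
In a \emph{long} segment any six consecutive vertices are distinct.
In a \emph{short} segment $v_0,\dots,v_3$ are distinct and $v_{i+4}=v_i$ for $i=0,1,2$.
Taking six steps around an even cycle always gives a segment.
A system \emph{blocks} a segment if some $v_i$ and $v_{i+2}$ are adjacent in $S$, or the edges of the segment include those of a member of $\F$.

\begin{theorem}\label{thm:small}
If $|V(G)|\le d^{O(1)}$, then a system of load $\lesssim k$ blocks every segment.
\end{theorem}

Assume for the rest of this section that $|V(G)|\le d^{O(1)}$.
We use Chernoff's bound in the following form.
A sum of independent variables in $[0,b]$ with total mean $\mu$ lies between $\mu/2-O(b\log d)$ and $2\mu+O(b\log d)$, except with probability at most any prescribed negative power of $d$.
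This allows union bounds over tuples of vertices of bounded length.

Let $\cP$ be a set of segments.
For $I\subseteq\{0,\dots,6\}$, an \emph{$I$-fibre} is a maximal subset of $\cP$ whose members agree in all positions of $I$.
Call $\cP$ \emph{regular} if, for each $I$, the sizes of any two $I$-fibres have ratio $\lesssim1$.
The next lemma is a weak form of a theorem of Alon, Newman, Shen, Tardos, and Vereshchagin \cite{ANSTV}.

\begin{lemma}\label{lem:regular}
Every set $\cP$ of segments can be partitioned into $\lesssim1$ regular sets.
\end{lemma}

\begin{proof}
Classify the segments by the sizes of their $128$ fibres, rounded down to powers of $2$.
There are $\lambda\lesssim1$ classes.
Take a largest one, with rounded sizes $f_I$.
It has at least $|\cP|/\lambda$ members and at most $|\cP|/f_I$ different $I$-fibres.
Repeatedly delete from it any $I$-fibre with fewer than $f_I/(256\lambda)$ remaining members.
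At most $|\cP|/(2\lambda)$ segments are deleted, so a regular set of size at least $|\cP|/(2\lambda)$ remains.
Remove this set from $\cP$ and repeat. As $|\cP|\le d^{O(1)}$, the process ends after $\lesssim1$ rounds.
\end{proof}

For a regular set $\cP$, let $V_i$ be the set of vertices occurring in position $i$.
Let $n_i$, $n_{i,j}$, and $n_{[i,j]}$ count the different values of $v_i$, of $(v_i,v_j)$, and of $(v_i,\dots,v_j)$, and let $n_*=\min_in_i$.
Let $(\bv_0,\dots,\bv_6)$ be a uniformly random member of $\cP$.
By regularity, each of its projections is uniform on its support up to a factor $\approx1$.

Call $\cP$ \emph{spread} if $n_{i,i+2}\ge k\max\{n_i,n_{i+2}\}$ for $0\le i\le4$.
In this case $n_*\ge k$, and
\begin{equation}\label{eq:spread}
\Pr[\bv_{i\pm2}=u\mid\bv_i=x]\lesssim1/k\quad\text{for all $x\in V_i$ and all $u$}.
\end{equation}

Given $X\subseteq V(G)$, let $f$ be a function defined on some vertices of $G$ which sends each of them to one of its neighbours in $X$.
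Let $J_f$ be the simple graph obtained from $G[X]$ by joining $f(v)$ to all other neighbours of $v$ in $X$, for every $v$ in the domain of $f$.
The next lemma is the main step.
We use a spread set to contract much of the graph onto about $n_*d/k$ vertices, so randomly that few edges are merged.

\begin{lemma}\label{lem:anchor}
Let $\cP$ be regular and spread.
There is a set $X$, containing $V_i$ or $V_{i+1}$ for each $0\le i\le5$, with the following property.
For every $f$, each subgraph of $J_f$ of maximum degree at most $d$ has $\lesssim n_*\Delta$ edges.
\end{lemma}

\begin{proof}
\emph{Step 1: links.}
A \emph{link} from position $j$ to position $i$ gives each $x\in V_j$ a random walk $R_x$, of length at most $4$, from $x$ to $V_i$, such that
\begin{enumerate}
\item[(L1)] $\Pr[R_x\text{ ends at }u]\lesssim1/k$ for all $x$ and $u$, and
\item[(L2)] $\sum_x\Pr[y\text{ is a non-final term of }R_x]\lesssim1$ for every vertex $y$.
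\end{enumerate}
To \emph{move} from a vertex $x$ in position $l$ to another position, take a fresh random segment conditioned on $\bv_l=x$ and follow it to that position.
We use the following three constructions and their mirror images.
\begin{itemize}
\item If $n_{i+2}\le n_{i+1}$, link $i+2$ to $i$ by moving directly to $i$.
\item If $n_{i+1}<n_{i+2}$, link $i+1$ to $i$ by moving to $i+2$ and then to $i$.
\item If $n_i=n_*$, link $i$ to itself by moving to $i+2$ and then back to $i$.
\end{itemize}
The last move always spans two positions, so \eqref{eq:spread} gives (L1).
If $x$ is distributed as $\bv_j$, then a term of $R_x$ in position $l$ is distributed as $\bv_l$.
That term therefore contributes $\lesssim n_j/n_l$ to the sum in (L2).
Every non-final term has $n_l\ge n_j$, so (L2) holds.

Fix a position $p$ with $n_p=n_*$, and work outwards from $p$ in both directions using the first two constructions.
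We obtain a list of at most seven positions, beginning with $p$, in which each later position is linked to an earlier one.
The list contains one of any two consecutive positions.
Let $X$ be the union of the corresponding sets $V_i$.

\smallskip
\emph{Step 2: routings.}
Let $h=d\log^ad$ and $\rho=h/k$.
The constant $a$ is fixed in Step~3, and until then no hidden exponent depends on it.
We will choose $Z\subseteq V_p$ and grow \emph{clusters} $B_z$, for $z\in Z$, starting from $B_z=\{z\}$.
The clusters will be connected, of radius $O(1)$, and each vertex will lie in $\lesssim1$ of them.

A \emph{routing} of a set $U$ gives each $x\in U$ a random pair $(z_x,Q_x)$.
Here $z_x\in Z$ is the \emph{label} of $x$, and $Q_x$ is a walk of length at most $4$ from $x$ to $B_{z_x}$. We require that
\begin{enumerate}
\item[(R1)] $\Pr[z_x=z]\lesssim1/h$ for all $x$ and $z$, and
\item[(R2)] each vertex $y$ has a set $Z_y$ of $\lesssim1$ labels with $\sum_x\Pr[y\in Q_x,\ z_x\notin Z_y]\lesssim1$.
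\end{enumerate}
To \emph{execute} a routing, sample these pairs independently and add each $Q_x$ to $B_{z_x}$.
The radii grow by at most $4$.
By (R2) and Chernoff's bound, with high probability every vertex still lies in $\lesssim1$ clusters.
A routing remains valid when clusters grow, so it can be executed again with fresh samples.

We first route $V_p$, using the link from $p$ to itself. Let
\[
\mu(y,z)=\sum_{x\in V_p}\Pr[y\text{ is a non-final term of $R_x$, and $R_x$ ends at }z].
\]
By (L2), $\sum_z\mu(y,z)\lesssim1$.
Put each vertex of $V_p$ in $Z$ independently with probability $\rho$.
Since $\rho n_*\ge\rho k\ge d$, Chernoff's bound and (L1) let us fix $Z$ so that, for all $x$ and $y$,
\[
|Z|\le3\rho n_*,\qquad\Pr[R_x\text{ ends in }Z]\ge\rho/3,\qquad\sum_{z\in Z}\min\{1,\mu(y,z)/\rho\}\lesssim1.
\]
Let $Q_x$ be $R_x$ conditioned on ending in $Z$, and let $z_x$ be its end.
Each label has probability $\lesssim1/(\rho k)=1/h$, which is (R1).
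Let $Z_y$ consist of the $z\in Z$ with $z=y$ or $\mu(y,z)\ge\rho$.
Any other label contributes at most $3\mu(y,z)/\rho$ to the sum in (R2).
So the last displayed inequality gives (R2).

Suppose next that $V_i$ has a routing and $j$ is linked to $i$.
Execute the routing of $V_i$, and write $\pi(u)$ for the label drawn by $u$.
For $x\in V_j$ and $z\in Z$, consider
\[
\sum_{u\in V_i}\Pr[R_x\text{ ends at }u]\cdot\mathbf 1[\pi(u)=z].
\]
Its terms are independent and $\lesssim1/k\le1/h$, and its mean is $\lesssim1/h$.
We may thus fix an outcome in which all these sums are $\lesssim1/h$ and each vertex lies in $\lesssim1$ clusters.
Route $x\in V_j$ along $R_x$, with label $\pi(u)$ where $u$ is the end of $R_x$.
Then (R1) holds.
Condition (R2) follows from (L2), with $Z_y=\{\pi(y)\}$ for $y\in V_i$ and $Z_y=\emptyset$ otherwise.

After at most six such steps every listed $V_i$ has a routing.
Using one of these for each vertex gives a routing of $X$.

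\smallskip
\emph{Step 3: counting edges.}
Fix $f$ and a subgraph $J$ of $J_f$ of maximum degree at most $d$.
Execute the routing of $X$, and add each $v$ in the domain of $f$ to the cluster with label $z_{f(v)}$.
For every edge $xy$ of $J$, the clusters with labels $z_x$ and $z_y$ now touch.
Let $\Gamma$ be the simple graph on $Z$ with the edges $z_xz_y$, for $xy\in E(J)$ and $z_x\ne z_y$.
By Lemma~\ref{lem:touch} there is an integer $d'$ with $d\le d'\lesssim d$ such that $\Gamma$ has density at most $d'$ with probability at least $9/10$.
Let $\eta\lesssim1/h$ be the bound in (R1), and fix $a$ so that $d'\eta\le1/20$.

Consider an edge $xy$ of $J$.
The probability that $z_x=z_y$, or that $y$ shares its label with another neighbour of $x$ in $J$, or that $x$ shares its label with another neighbour of $y$ in $J$, is at most $2d\eta$.
Let $\Gamma'$ be the subgraph of $\Gamma$ arising from $J-x-y$. It is independent of $z_x$ and $z_y$.
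Whenever $\Gamma'$ has density at most $d'$, it has an orientation with out-degrees at most $d'$, and so it contains $z_xz_y$ with conditional probability at most $2d'\eta$.

Thus, with probability at least $9/10-4d'\eta>1/2$, the graph $\Gamma$ has density at most $d'$ and has an edge arising from $xy$ alone.
Summing over $xy$ gives
\[
e(J)\le2d'|Z|\le6d'hn_*/k\lesssim n_*\Delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:walks}
With $\cP$ and $X$ as in Lemma~\ref{lem:anchor}, let $A=\{i:V_i\subseteq X\}$.
Then $n_{[i,j]}\lesssim n_*\Delta^{j-i}$ for all $i<j$ in $A$.
\end{lemma}

\begin{proof}
We first observe that for every $f$ and every constant $b$ there is a set $Y$ such that
\begin{equation}\label{eq:Y}
|Y|\le n_*/\log^bd,\qquad e(J_f-Y)\lesssim n_*\Delta,\qquad J_f-Y\text{ has maximum degree}\lesssim\Delta.
\end{equation}
Indeed, take a maximal subgraph of $J_f$ with degrees at most $\lceil\Delta\log^{b'}d\rceil$, for a large constant $b'$, and let $Y$ be the set of vertices attaining this bound.
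The subgraph has $\lesssim n_*\Delta$ edges by Lemma~\ref{lem:anchor}, and it contains $J_f-Y$ by maximality.

Suppose that $j=i+1$, and let $f$ have empty domain.
For large $b$, the pair $\bv_i\bv_j$ is an edge of $J_f-Y$ with probability at least $1/2$.
Each edge has probability $\lesssim1/n_{[i,j]}$, so $n_{[i,j]}\lesssim n_*\Delta$.

Suppose that $j=i+2$, and write $(\bu,\bv,\bw)=(\bv_i,\bv_{i+1},\bv_{i+2})$.
Independently for each $v\in V_{i+1}$, choose $f(v)$ with the distribution of $\bu$ given $\bv=v$.
Each possible value has probability $\approx\gamma$, where $\gamma=n_{i+1}/n_{i,i+1}$.
Each occurring pair $(u,w)$ extends to $\approx n_{[i,j]}/n_{i,j}$ occurring triples $(u,v,w)$.
Put $\mu=\gamma n_{[i,j]}/n_{i,j}$.
By Chernoff's bound we can fix $f$ so that
\begin{enumerate}
\item[(i)] $\Pr[f(\bv)=x]\lesssim1/n_*$ for every $x$;
\item[(ii)] for all $u,x,w$, there are $\lesssim1+\mu$ occurring triples $(u,v,w)$ with $f(v)=x$; and
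\item[(iii)] either $\mu\lesssim1$, or each occurring pair $(u,w)$ extends to an occurring triple with $f(v)=u$.
\end{enumerate}
For (i), note that $\sum_v\Pr[\bv=v]\mathbf 1[f(v)=x]$ has terms $\lesssim1/n_*$ and mean $\Pr[\bu=x]\lesssim1/n_*$.

By (i), we can choose $Y$ in \eqref{eq:Y} so that $\bu,f(\bv),\bw$ all avoid $Y$ with probability at least $1/2$.
In the second case of (iii), $\bu\bw$ is always an edge of $J_f$, and so $n_{i,j}\lesssim n_*\Delta$.
This contradicts $n_{i,j}\ge kn_*$. Hence $\mu\lesssim1$.

The triple $(\bu,f(\bv),\bw)$ is a path in $J_f$, or an edge of $J_f$ with one end repeated.
There are $\lesssim n_*\Delta^2$ such triples in $J_f-Y$, and by (ii) each has probability $\lesssim1/n_{[i,j]}$.
Therefore $n_{[i,j]}\lesssim n_*\Delta^2$.

Finally, successive elements of $A$ differ by at most $2$.
Regularity gives $n_{[i,j]}\lesssim n_{[i,l]}n_{[l,j]}/n_l$ for $i<l<j$, and the general case follows.
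\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
A union of $\lesssim1$ systems of load $\lesssim k$ has load $\lesssim k$.
By Lemma~\ref{lem:regular}, it is enough to block a regular set $\cP$ whose segments are all long or all short.

If $\cP$ is not spread, choose $i$ with $n_{i,i+2}<k\max\{n_i,n_{i+2}\}$.
Put every occurring pair $v_iv_{i+2}$ in $S$, directed away from the position with more vertices.
By regularity the out-degrees are $\lesssim k$.
So assume that $\cP$ is spread, and let $A$ be as in Lemma~\ref{lem:walks}.

If the segments are long, choose $i\in A\cap\{0,1\}$ and $j\in A\cap\{i+4,i+5\}$.
Put every occurring path $v_i\dots v_j$ in $\F$.
These paths have order $j-i+1$, and each vertex lies in $\lesssim n_{[i,j]}/n_*\lesssim\Delta^{j-i}\le k^{j-i-1}$ of them.

If the segments are short, then $V_{l+4}=V_l$.
As $A$ contains one of any two consecutive positions, it contains $i,i+2,i+4$ for some $i\in\{0,1\}$.
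A segment is determined by $(v_i,v_{i+1},v_{i+2})$ and $v_{i+3}$, and the first triple already fixes $(v_{i+2},v_{i+4})$. By regularity,
\[
|\cP|\lesssim n_{[i,i+2]}\cdot\frac{n_{[i+2,i+4]}}{n_{i+2,i+4}}\lesssim\frac{(n_*\Delta^2)^2}{kn_*}=n_*k^2.
\]
Put all the corresponding $4$-cycles in $\F$. Each vertex lies in $\lesssim k^2$ of them.
\end{proof}

\section{Blocking Cycles in Arbitrary Graphs}

We remove the restriction on the order of $G$ in two stages.

\begin{lemma}\label{lem:degree}
If $G$ has maximum degree at most $D=d^{O(1)}$, then a system of load $\lesssim k$ blocks every segment.
\end{lemma}

\begin{proof}
We claim that for any positive vertex weights $w$ there is a set $Y$, with at most $1/14$ of the total weight, such that the components of $G-Y$ have order $d^{O(1)}$.
Let $R=100D$, and call $\lfloor\log_Rw(v)\rfloor$ the \emph{scale} of $v$.
Delete every vertex with a neighbour at least two scales above it.
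This costs at most $D/R=1/100$ of the weight.
Delete the lightest residue class of scales modulo $100$, at a cost of at most another $1/100$.
Within each remaining component the weights differ by a factor of at most $R^{100}$.
Applying Lemma~\ref{lem:LT} to each component, with $t=2d+2$ and $\epsilon=R^{-100}/100$, proves the claim.

By the minimax theorem there is a random set $Y$, always leaving components of order $d^{O(1)}$, which contains each vertex with probability at most $1/14$.
Apply Theorem~\ref{thm:small} to each component of $G-Y$.
The union is a random system of load $\lesssim k$ which blocks each segment with probability at least $1/2$.

A given segment can be blocked by at most $10$ arcs and at most $12$ subgraphs.
Hence the arcs and subgraphs which appear with probability at least $1/50$ block every segment.
By linearity of expectation, they form a system whose load is at most $50$ times our bound on the load of the random system.
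\end{proof}

The second stage assigns heights to the vertices by a closure process.
Its second rule is related to the closure lemma of Drange et al.\ \cite{Dra}.

\begin{lemma}\label{lem:heights}
There are a loopless digraph $S$ on $V(G)$ with out-degrees $O(d)$, and a subgraph $L$ of $G$ with maximum degree $d^{O(1)}$, such that every even cycle of $G$ has two vertices at distance two along it which are adjacent in $S$, or has a segment contained in $L$.
\end{lemma}

\begin{proof}
Orient $G$ with out-degrees at most $d$.
Let $S_0$ be the graph of pairs with at least $d^2$ common in-neighbours.
A vertex is a common in-neighbour of fewer than $d^2$ pairs, so by Hall's theorem the edges of $S_0$ can be represented by distinct common in-neighbours.
Attach each representative to one end of its edge.
This gives one star for each vertex of $G$, and each vertex lies in at most two stars.
By Lemma~\ref{lem:touch}, $S_0$ has density at most $36d$.

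For every $W\subseteq V(G)$,
\begin{equation}\label{eq:open}
O(d^4|W|)\text{ vertices have two neighbours in $W$ that are nonadjacent in $S_0$.}
\end{equation}
Indeed, at most $d|W|$ vertices have an in-neighbour in $W$.
Any other vertex counted in \eqref{eq:open} is one of the fewer than $d^2$ common in-neighbours of such a pair.
Lemma~\ref{lem:touch}, applied to the sets $\{x\}\cup N^-(x)$ for $x\in W$, shows that $O(d^2|W|)$ pairs in $W$ have a common in-neighbour.

Put $\lambda=4d^5$ and $D=8d\lambda^7$.
Give every vertex height $0$.
For each integer $i$, let $W_i$ be the current set of vertices of height at least $i$.
Apply the following rules, for any $i\ge1$ and $v\notin W_i$, for as long as possible.
\begin{enumerate}
\item[(H1)] If $v$ has two neighbours in $W_{i+1}$ that are nonadjacent in $S_0$, raise $v$ to height $i$.
\item[(H2)] If at least $2d$ vertices of $W_{i+1}$ have a neighbour in $N(v)\setminus W_i$, choose a star outside $W_i$ with centre $v$, at most $2d$ leaves, and at least $2d$ neighbours in $W_{i+1}$. Raise its vertices to height $i$.
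\item[(H3)] If $v$ has more than $D$ neighbours in $W_{i-7}$, raise $v$ to height $i$.
\end{enumerate}

To see that the process stops, consider any moment and put $w_i=|W_i|$. Recall that the sets $W_i$ only grow.
By \eqref{eq:open}, rule (H1) has raised $O(d^4w_{i+1})$ vertices to height $i$.
The stars raised to height $i$ by (H2) are disjoint, so at most $w_{i+1}$ of them meet $W_{i+1}$.
If $\sigma$ of them avoid $W_{i+1}$, contracting these gives $2d\sigma\le d(\sigma+w_{i+1})$, and so $\sigma\le w_{i+1}$.
Counting edges in $G[W_{i-7}]$ shows that (H3) has raised at most $2dw_{i-7}/D$ vertices to height $i$.
As $d$ is large,
\[
w_i\le d^5w_{i+1}+\frac{2d}Dw_{i-7}\qquad(i\ge1).
\]
It follows that $\Phi=\sum_{i\ge1}\lambda^iw_i$ satisfies $\Phi\le\Phi/4+(\Phi+2|V(G)|)/4$, so $\Phi\le|V(G)|$.
Each step increases the integer $\Phi$, and the process must stop.

Let $\phi$ be the final height function.
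Let $L$ consist of the edges whose ends differ in height by at most $6$.
As (H3) does not apply with $i=\phi(v)+1$, each vertex $v$ has degree at most $D$ in $L$.
To form $S$, orient $S_0$ with out-degrees at most $36d$.
Then, for each $v$ and each $i$ with $\phi(v)<i\le\phi(v)+6$, add arcs from $v$ to the vertices of $W_{i+1}$ with a neighbour in $N(v)\setminus W_i$.
As (H2) does not apply, this adds fewer than $12d$ arcs leaving $v$.

Given an even cycle, take a segment $(v_0,\dots,v_6)$ of it in which $v_3$ is a lowest vertex of the cycle.
If all seven heights are at most $\phi(v_3)+6$, the segment lies in $L$.
Otherwise some $i$ with $\phi(v_3)<i\le\phi(v_3)+6$ is not among the seven heights, and some height exceeds $i$.
Call a term \emph{low} or \emph{high} according as its height is below or above $i$.

If $v_2$ and $v_4$ are both high, they are adjacent in $S_0$, since (H1) does not apply to $v_3$.
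If not, the maximal run of low terms containing $v_3$ has at least two terms.
So there are three consecutive terms $x,u,v$, read in one of the two directions, with $x$ high and $u,v$ low.
Then $(v,x)$ is an arc of $S$.
\end{proof}

\section{Acyclic Colouring in Minor Closed Families}

It remains to turn a system into a colouring.
Call a member of $\F$ \emph{alternating} if each side of its bipartition is monochromatic.

\begin{theorem}\label{thm:colour}
Let $(S,\F)$ be a system of load at most $\kappa$, where $\kappa\ge3$.
Then $S$ has a proper colouring with $\kappa\log^{O(1)}\kappa$ colours in which no member of $\F$ is alternating.
\end{theorem}

The local lemma does not apply directly, because the in-degrees of $S$ are unbounded.
We colour in stages, using a variant which is proved by the usual induction; compare \cite{HSS}.

Colour a finite set uniformly at random with $q$ colours.
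A \emph{pattern} $\sigma$ is a partial colouring, regarded as a set of vertex--colour pairs.
Its \emph{weight} is $\wt(\sigma)=(2/q)^{|\sigma|}$, and $\mathbf1_\sigma$ indicates that the colouring extends $\sigma$.
Suppose that each of finitely many bad events $E$ is determined by the colours on a nonempty set, its \emph{scope}.
Suppose also that it comes with a bound $\mathbf1_E\le\sum_\sigma a_\sigma\mathbf1_\sigma$, where all $a_\sigma\ge0$.
The \emph{cost} of $E$ is $\sum_\sigma a_\sigma\wt(\sigma)$.

\begin{lemma}\label{lem:LLL}
If for each vertex the bad events whose scope contains it have total cost at most $1/2$, then some colouring avoids all bad events.
\end{lemma}

\begin{proof}
Let $P(U)$ be the probability that no bad event with scope inside $U$ occurs.
We show by induction on $|U|$ that $P(U)\ge P(U-x)/2$ for $x\in U$.
The probability that the colouring extends $\sigma$ and no bad event with scope inside $U-x$ occurs is at most
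\[
q^{-|\sigma|}P\big((U-x)\setminus\dom\sigma\big)\le\wt(\sigma)P(U-x),
\]
by independence and induction.
Summing over the bad events whose scope contains $x$ gives $P(U-x)-P(U)\le P(U-x)/2$.
Since $P(\emptyset)=1$, every $P(U)$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Call two vertices \emph{partners} if they lie in a common member of $\F$.
Each vertex has at most $D=12\kappa^4$ partners. Let $\ell=\lceil\log_2(4D)\rceil$.

We first assign levels.
Start with all vertices at level $0$.
Raise a vertex from level $i$ to level $i+1$ whenever it has more than $16\kappa$ neighbours in $S$ of level at least $i$, or a partner of level more than $i+\ell$.
Let $u_i$ be the current number of vertices of level at least $i$.
They span at most $\kappa u_i$ arcs of $S$, so
\[
u_{i+1}\le u_i/8+Du_{i+1+\ell}.
\]
Hence $\Phi=\sum_{i\ge0}2^iu_i$ satisfies $\Phi\le u_0+\Phi/2$, and the process stops.

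Group the levels into \emph{bands} of $\ell$ consecutive levels.
Each member of $\F$ lies within two consecutive bands.
We will find a $q$-colouring in which no member of $\F$ is alternating, and in which neighbours in $S$ get different colours if they are in the same level or in different bands.
Pairing this colour with the level modulo $\ell$ then gives the required colouring, with $q\ell$ colours.

Put $\delta=(5\ell)^{-5}/100$, $\epsilon=\delta/1000$, and $q=\lceil200\kappa/\epsilon\rceil$.
Let $\A$ be the set of patterns which are alternating colourings of members of $\F$.
The patterns of $\A$ defined at a given vertex have total weight at most
\[
\sum_{j=4}^6\kappa^{j-2}q^2(2/q)^j\le\epsilon.
\]
Call a nonempty pattern $\sigma$ \emph{dangerous} if
\[
\sum_{\tau\in\A,\ \tau\supseteq\sigma}\wt(\tau)\ge\delta\wt(\sigma).
\]
Every member of $\A$ is dangerous.
The dangerous patterns defined at a given vertex have total weight at most $2^5\epsilon/\delta<1/10$.

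Colour the bands one at a time, from the top down.
Let $B$ be the current band, and write $\tau_B$ for the restriction of $\tau$ to $B$.
For $v$ in the band just below, let $\A_v$ be the set of $\tau\in\A$ defined at $v$ such that $\tau_B$ is nonempty and contains no dangerous pattern. Put
\[
X_v=\sum_{\tau\in\A_v}\wt(\tau\setminus\tau_B)\,\mathbf1_{\tau_B}.
\]
We apply Lemma~\ref{lem:LLL} to $B$ with four types of bad event.
\begin{enumerate}
\item[(B1)] A vertex of $B$ gets the same colour as a neighbour in $S$ which lies in its own level or in a higher band.
\item[(B2)] A dangerous pattern with domain inside $B$ occurs.
\item[(B3)] The pattern $\tau_B$ occurs, where $\tau\in\A$ meets both $B$ and the band above, and agrees with the colouring of that band.
\item[(B4)] $X_v>1/10$, where $v$ is in the band below and $\A_v\ne\emptyset$.
\end{enumerate}
We show that each type has total cost at most $1/10$ at any vertex $x\in B$.
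For (B1) the cost is at most $16\kappa\cdot4/q$, and (B2) was dealt with above.
Since (B2) and (B4) were avoided in the band above, the cost of (B3) is at most $X_x\le1/10$.

For (B4), bound the indicator by $(10X_v)^\ell$ and expand this as a nonnegative combination of pattern indicators, dropping inconsistent products.
Multiply in the factors $X_v$ one at a time.
If the pattern accumulated so far is $\pi$, then $|\pi|\le5\ell$, and the next factor multiplies its cost by at most
\[
\sum_{\tau\in\A_v}\frac{\wt(\tau)}{\wt(\tau\cap\pi)}\le\epsilon+(5\ell)^5\delta\le\frac1{50}.
\]
Here the terms with $\tau\cap\pi=\emptyset$ contribute at most $\epsilon$.
Any other value of $\tau\cap\pi$ is a subpattern of $\pi$ of size at most $5$ which is not dangerous, and so contributes less than $\delta$.
Thus each event of type (B4) costs at most $5^{-\ell}$.
Its scope consists of partners of $v$, so the total cost at $x$ is at most $D5^{-\ell}\le1/10$.

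Every band can therefore be coloured with no bad event occurring.
Avoiding (B1) separates the required neighbours in $S$, and avoiding (B2) and (B3) leaves no member of $\F$ alternating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Take $S$ and $L$ from Lemma~\ref{lem:heights}, and apply Lemma~\ref{lem:degree} to $L$.
Add to the resulting system the arcs of $S$ and those of an orientation of $G$ with out-degrees at most $d$.
The load is still $\lesssim k$, so Theorem~\ref{thm:colour} gives a proper colouring of $G$ with $\lesssim k$ colours.

A $2$-coloured cycle would be even, with its colours alternating.
But every even cycle has two vertices at distance two along it which are adjacent in the system, or contains a member of $\F$.
So no cycle is $2$-coloured.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:Kt}]
The upper bounds in Theorem~\ref{thm:main} follow from Theorem~\ref{thm:core}, and from Theorem~\ref{thm:acyclic} with \eqref{eq:nabla}.
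By Thomason's theorem, $\M_t$ is $(s,3)$-sparse with $s=(\alpha+o(1))t\sqrt{\log t}$.
This gives the upper bounds on $\chia(\M_t)$ and $\chio(\M_t)$.
The remaining assertions were proved in Section~3.
\end{proof}

\section{Future Work}

The powers of the logarithm in our bounds are large.
On surfaces themselves the results of \cite{AMS,Clow} remain sharper, and our methods say nothing new about planar graphs.
It seems plausible that excluding a complete minor costs no more than the bound for the corresponding surface.

\begin{conjecture}
Every graph with no $K_t$ minor has acyclic chromatic number $O(t^{8/7})$.
\end{conjecture}

For oriented colouring, the main remaining question is how much must be lost in Theorem~\ref{thm:witness}.
If a constant could replace $\log^CK$, this would be an oriented counterpart of the linear form of Hadwiger's conjecture.
We do not know the answer even for families of bounded treewidth.

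\begin{thebibliography}{99}

\bibitem{AMR} N. Alon, C. McDiarmid, and B. Reed. Acyclic coloring of graphs. \emph{Random Structures Algorithms} 2 (1991).

\bibitem{AMS} N. Alon, B. Mohar, and D. P. Sanders. On acyclic colorings of graphs on surfaces. \emph{Israel J. Math.} 94 (1996).

\bibitem{ANSTV} N. Alon, I. Newman, A. Shen, G. Tardos, and N. Vereshchagin. Partitioning multi-dimensional sets in a small number of ``uniform'' parts. \emph{European J. Combin.} 28 (2007).

\bibitem{AS} N. R. Aravind and C. R. Subramanian. Forbidden subgraph colorings and the oriented chromatic number. \emph{European J. Combin.} 34 (2013).

\bibitem{Bor} O. V. Borodin. On acyclic colorings of planar graphs. \emph{Discrete Math.} 25 (1979).

\bibitem{BCX} P. Bradshaw, A. Clow, and J. Xu. Injective edge colorings of degenerate graphs and the oriented chromatic number. \emph{European J. Combin.} (2025).

\bibitem{Clow} A. Clow. On oriented colourings of graphs on surfaces. arXiv:2409.13076.

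\bibitem{Cou} B. Courcelle. The monadic second order logic of graphs VI: on several representations of graphs by relational structures. \emph{Discrete Appl. Math.} 54 (1994).

\bibitem{Dra} P. G. Drange et al. Kernelization and sparseness: the case of dominating set. \emph{Proc. STACS} (2016).

\bibitem{DN} Z. Dvo\v{r}\'ak and S. Norin. Islands in minor-closed classes. I. Bounded treewidth and separators. arXiv:1710.02727.

\bibitem{GG} G. Gu\'spiel and G. Gutowski. Universal targets for homomorphisms of edge-colored graphs. \emph{J. Combin. Theory Ser. B} 127 (2017).

\bibitem{HSS} B. Haeupler, B. Saha, and A. Srinivasan. New constructive aspects of the Lov\'asz local lemma. \emph{J. ACM} 58 (2011).

\bibitem{Hak} S. L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279 (1965).

\bibitem{HQ} S. Har-Peled and K. Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. \emph{SIAM J. Comput.} 46 (2017).

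\bibitem{HOQRS} J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.} 66 (2017).

\bibitem{KS} G. Katona and E. Szemer\'edi. On a problem of graph theory. \emph{Studia Sci. Math. Hungar.} 2 (1967).

\bibitem{KSZ} A. V. Kostochka, E. Sopena, and X. Zhu. Acyclic and oriented chromatic numbers of graphs. \emph{J. Graph Theory} 24 (1997).

\bibitem{LT} R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9 (1980).

\bibitem{NO} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. Colorings and homomorphisms of minor closed classes. In \emph{Discrete and Computational Geometry}, Springer, 2003.

\bibitem{PRS} S. Plotkin, S. Rao, and W. D. Smith. Shallow excluded minors and improved graph decompositions. \emph{Proc. SODA} (1994).

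\bibitem{RS} A. Raspaud and E. Sopena. Good and semi-strong colorings of oriented planar graphs. \emph{Inform. Process. Lett.} 51 (1994).

\bibitem{Spe} J. Spencer. Threshold functions for extension statements. \emph{J. Combin. Theory Ser. A} 53 (1990).

\bibitem{Tho} A. Thomason. The extremal function for complete minors. \emph{J. Combin. Theory Ser. B} 81 (2001).

\bibitem{Wood} D. R. Wood. On the oriented chromatic number of dense graphs. \emph{Contrib. Discrete Math.} 2 (2007).

\end{thebibliography}

\end{document}
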